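# Exponential mixing of Hodgkin–Huxley networks driven by one Ornstein–Uhlenbeck input: an exact criterion and the optimal small-noise rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ electrically coupled Hodgkin–Huxley cells driven by one scalar Ornstein–Uhlenbeck input. This is a diffusion of dimension $4N+1$ with a single Brownian motion. We prove that it forgets its initial condition in total variation if and only if the network has no nontrivial balanced partition. In that case the weak Hörmander condition holds everywhere, and there is a unique equilibrium regime, which has smooth densities. Convergence is exponential, uniformly over bounded sets of measurable, not necessarily periodic signals. At noise level $\gamma$ the rate is at least $e^{-C/\gamma^2}$, and this order is optimal already for one cell.

## 1. Model and results

For a cell with voltage $v$ and gates $y=(y_n,y_m,y_h)=(n,m,h)$, put
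$$F(v,y)=36n^4(v+12)+120m^3h(v-120)+0.3(v-10.6),$$
$$G_j(v,y_j)=\alpha_j(v)(1-y_j)-\beta_j(v)y_j,\qquad j\in\{n,m,h\},$$
with the classical rates
$$\alpha_n=\frac{0.1-0.01v}{e^{1-0.1v}-1},\qquad \alpha_m=\frac{2.5-0.1v}{e^{2.5-0.1v}-1},\qquad \alpha_h=0.07e^{-v/20},$$
$$\beta_n=0.125e^{-v/80},\qquad \beta_m=4e^{-v/18},\qquad \beta_h=\frac1{e^{3-0.1v}+1}.$$

A *network* on the cells $\{1,\dots,N\}$ consists of conductances $\kappa_{ik}\ge0$ for $i\ne k$ and input gains $b_i\ge0$. Write $(Lv)_i=\sum_{k\ne i}\kappa_{ik}(v_k-v_i)$, and draw an arrow $k\to i$ when $\kappa_{ik}>0$. We always assume that every cell can be reached along arrows from $\{i:b_i>0\}$. This covers gap-junction networks and multi-compartment neurons.

Fix $\tau>0$. For $\gamma>0$ we study
$$\begin{aligned}
dV_i&=[(LV)_i-F(V_i,Y_i)]\,dt+b_i\,(d\xi+I(t)\,dt),\\
dY_{ij}&=G_j(V_i,Y_{ij})\,dt,\\
d\xi&=\tau(S(t)-\xi)\,dt+\gamma\sqrt\tau\,dW,
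\end{aligned}\tag{1}$$
where $W$ is a one-dimensional Brownian motion. The *signals* $S,I:\mathbb R\to\mathbb R$ are deterministic and measurable. We assume only that $[S]:=\sup_t\|S\|_{L^2(t,t+1)}$ and $[I]$ are finite.

The process $X=(V,Y,\xi)$ lives in $\mathsf X=\mathbb R^N\times[0,1]^{3N}\times\mathbb R\subset\mathbb R^d$, where $d=4N+1$. We write $x=(v,y,\zeta)$ for points, $|\cdot|$ for the maximum norm, and $P_{s,t}$ for the transition kernels. Set
$$d_{TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|,\qquad \|\nu\|_p=\int(1+|x|^p)\,d|\nu|.$$

### Previous results

The following results concern one cell, with $N=1$ and $b=1$.

* Höpfner, Löcherbach and Thieullen [1] took $I=0$ and $S$ analytic and periodic. They proved that there are finitely many extremal invariant measures, with continuous densities. Their bracket condition rests on the numerical evaluation of a determinant.
* In [2] they proved positive Harris recurrence, hence uniqueness, and also treated Cox–Ingersoll–Ross input.
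* Holbach [3] gave general sufficient conditions for Harris recurrence with smooth periodic signals. He noted that a Lyapunov estimate from his thesis upgrades [2] to exponential ergodicity.
* Höpfner [4] treated $S=0$ with constant $I$, and studied spike-coupled circuits by simulation.

To my knowledge, the best previous result for (1) is therefore exponential ergodicity of one cell under one fixed smooth periodic signal, at an unquantified rate.

### New results

A partition of the cells is *balanced* if $b$ is constant on its classes and $L$ maps class-constant vectors to class-constant vectors. Such partitions, also called almost equitable, are standard in coupled-cell theory [5]. Call the network *reduced* if the partition into singletons is its only balanced partition.

Define vector fields on $\mathbb R^d$ by
$$f_0(x)=\Big(\big((Lv)_i-F(v_i,y_i)\big)_i,\ \big(G_j(v_i,y_{ij})\big)_{i,j},\ 0\Big),\qquad \sigma=(b,0,1),\qquad f=f_0-\tau\zeta\sigma .$$
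Thus $f$ is the drift when $S=I=0$. Let $\mathcal H(f)$ be the smallest vector space of vector fields that contains $\sigma$ and is stable under $[f,\cdot]$ and $[\sigma,\cdot]$.

**Theorem 1.** *The following are equivalent.*

**(a)** *The network is reduced.*

**(b)** *The weak Hörmander condition $\mathcal H(f)(x)=\mathbb R^d$ holds at every $x\in\mathsf X$.*

**(c)** *For some $\gamma,S,I$, we have $d_{TV}(P_{0,t}(x,\cdot),P_{0,t}(x',\cdot))\to0$ as $t\to\infty$, for all $x,x'\in\mathsf X$.*

**(d)** *For all $p\ge1$ and $\Gamma>0$ there is $C=C(L,b,\tau,p,\Gamma)$ with the following property. Whenever $\gamma,[S],[I]\le\Gamma$, there are probability measures $(\mu_t)_{t\in\mathbb R}$ such that*
$$\|P_{s,t}(x,\cdot)-\mu_t\|_p\le C(1+|x|^p)\exp\!\big(-e^{-C/\gamma^2}(t-s)\big),\qquad s\le t,\ x\in\mathsf X.\tag{2}$$

*When these hold, $(\mu_t)$ is the only tight family of probability measures with $\mu_sP_{s,t}=\mu_t$. Each $\mu_t$, and each $P_{s,t}(x,\cdot)$ with $s<t$, has a $C^\infty$ density on $\mathbb R^d$. If $S$ and $I$ are $T_0$-periodic, then so is $\mu_t$, and $\mu_0$ is the unique invariant probability of the chain $(X_{lT_0})_{l\ge0}$.*

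**Theorem 2.** *Let $N=1$, $b=1$ and $I=0$. There are a trigonometric polynomial $S$, points $x_\pm\in\mathsf X$ and constants $c,C>0$ such that, for all $\gamma\le1$ and $t\ge0$,*
$$d_{TV}\big(P_{0,t}(x_+,\cdot),P_{0,t}(x_-,\cdot)\big)\ge1-C(1+t)e^{-c/\gamma^2}.$$

So the dependence on $\gamma$ in (2) is optimal up to the value of $C$, even in the setting of [1].

One cell is trivially reduced. In that case the new assertions are the removal of periodicity and regularity of the signal, the uniformity in the signal, and the optimal order of the rate. For networks, the criterion itself is new. No numerical computation is used. We do not estimate how $C$ depends on the network, and the signal in Theorem 2 has a very large amplitude.

**Examples.** Let $D_r$ be the set of cells within distance $r$ of $\{b>0\}$. A cell $i\notin D_r$ lies in $D_{r+1}$ exactly when $(L1_{D_r})_i>0$. By induction, each $D_r$ is a union of classes of any balanced partition. This gives the following.

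1. A chain of any length fed at one end is reduced, for all positive conductances.
2. Any connected graph fed at one cell is reduced for all positive edge conductances outside finitely many hyperplanes. Indeed, two equivalent cells $i\neq k$ at distance $r+1$ force the nontrivial relation $\sum_{l\in D_r}\kappa_{il}=\sum_{l\in D_r}\kappa_{kl}$.
3. A uniform chain of three cells fed in the middle is not reduced.
4. A uniform chain of six cells fed at cell 2 is reduced. The only candidate class is $\{1,3\}$, and $L1_{\{4\}}$ separates it.

For the linear network $\dot v=Lv+bu$, being reduced is necessary but not sufficient for controllability; see [6]. In Example 4, the eigenvector $(1,0,-1,-1,0,1)$ of $L$ is orthogonal to $b$. The nonlinearity is thus essential for (a)⇒(b).

**Method.** A strong hyperpolarising current makes every network contract to one equilibrium (§3). The complex poles of the rate functions then force the control orbit of that equilibrium to define a balanced partition (§4). Separating neighbours by repeated brackets is an idea used for polynomial oscillator networks by Cuneo and Eckmann [7]. The passage from controllability to mixing follows a familiar scheme (see [8]), in which we track the constants.

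## 2. Preliminaries

Write $F(v,y)=g(y)(v-E(y))$, where $g(y)=36n^4+120m^3h+0.3$. On $[0,1]^3$,
$$0.3\le g\le156.3,\qquad -12\le E\le120.$$
In vector equations, $g$ means $\operatorname{diag}(g(y_i))$ and $E$ means $(E(y_i))_i$. The matrix $L$ has nonnegative off-diagonal entries and zero row sums, which gives the maximum principle:

**(MP)** Along any gate path, the propagator of $\dot w=(L-g)w$ from $s$ to $t$ has nonnegative entries and norm at most $e^{-0.3(t-s)}$.

Let $C_0[0,T]$ be the space of continuous paths starting at $0$, and let $\mathbb H$ be the Cameron–Martin space, with $\|\psi\|_{\mathbb H}=\|\dot\psi\|_{L^2}$. For $x\in\mathsf X$ and $w\in C_0[0,T]$, let $\Phi_t(x,w)$ be the solution of
$$x_t=x+\int_0^tf(x_r)\,dr+\sigma w_t .$$
It exists on all of $[0,T]$: the gates stay in $[0,1]$, $\zeta$ solves a linear equation, and $v-b\zeta$ solves a linear equation with bounded coefficients. Since $x_t-\sigma w_t$ solves an ODE depending smoothly on the parameter $w$, the map $\Phi_t$ is $C^1$ near $\mathsf X\times C_0[0,T]$.

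Put $\epsilon=\gamma\sqrt\tau$, and let $e_\zeta$ be the last basis vector. Substitution shows that the solution of (1) with $X_s=x$ is
$$X_{s+t}=\Phi_t\big(x,\epsilon(W_{s+\cdot}-W_s)+\psi\big)-Q(t)e_\zeta,\tag{3}$$
where
$$Q(t)=\int_s^{s+t}I(r)\,dr,\qquad \dot\psi(t)=\tau S(s+t)+I(s+t)+\tau Q(t).$$
The shift $\psi$ is deterministic. If $[S],[I]\le\Gamma$, its $\mathbb H$-norm on $[0,T]$ is bounded in terms of $T,\tau,\Gamma$.

**Lemma 3.** *For $p\ge1$ there are $C_1\ge1$ and $c_1>0$ such that, whenever $\gamma,[S],[I]\le\Gamma$ and $X_s=x$,*
$$\mathbb E|X_t|^p\le C_1\big(1+e^{-c_1(t-s)}|x|^p\big).$$

*Proof.* The explicit Ornstein–Uhlenbeck formula gives $\|\xi_t\|_{L^p}\le e^{-\tau(t-s)}|x|+C$. The process $U=V-b\xi$ satisfies $\dot U=(L-g)U+(L-g)b\xi+gE+bI$. By (MP),
$$|U_t|\le e^{-0.3(t-s)}|U_s|+C\int_s^te^{-0.3(t-r)}\big(1+|\xi_r|+|I(r)|\big)\,dr.$$
Minkowski's inequality finishes the proof. ∎

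**Each of (b) and (c) implies (a).** Suppose there is a nontrivial balanced partition $\sim$. Let $\Delta\subset\mathbb R^d$ be the proper subspace on which $(v_i,y_i)=(v_k,y_k)$ whenever $i\sim k$. Then $f(\Delta)\subset\Delta$ and $\sigma,e_\zeta\in\Delta$. All fields in $\mathcal H(f)$ are tangent to $\Delta$, so (b) fails.

Let $\pi$ be the orthogonal projection onto $\Delta^\perp$. Then
$$\tfrac d{dt}\pi X_t=\pi\big(f(X_t)-f(X_t-\pi X_t)\big).$$
On compact time intervals this is bounded by a random constant times $|\pi X_t|$. Gronwall's inequality, in both directions of time, shows that $X_t\in\Delta$ if and only if $X_0\in\Delta$. So (c) fails. ∎

Clearly (d) implies (c). It remains to derive (b), (d) and the final assertions from (a).

## 3. Hyperpolarisation resets every network

Consider the control system
$$\dot x=f_0(x)+u(t)\sigma.\tag{4}$$
Its component $z=(v,y)$ is the deterministic network with injected current $u$, and $\dot\zeta=u$. Put $a_j=\alpha_j+\beta_j$ and $j_\infty=\alpha_j/a_j\in(0,1)$, so that $G_j(v,y_j)=a_j(v)(j_\infty(v)-y_j)$.

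**Lemma 4.** *For large $J$, the network with $u\equiv-J$ has an equilibrium $z^*=(v^*,y^*)$ such that every solution in $\mathbb R^N\times[0,1]^{3N}$ satisfies*
$$|z(t)-z^*|\le C_J(1+|z(0)|)e^{-t/5}.$$
*Moreover $y^*_{ij}=j_\infty(v_i^*)$, and $|v_i^*-v_k^*|\ne15$ for all $i,k$.*

*Proof.* **An absorbing set.** Fix $\ell>\max_i|L_{ii}|$. The matrix $L+\ell$ is nonnegative with row sums $\ell$, and for $c>0$,
$$(c-L)^{-1}=\sum_{q\ge0}(c+\ell)^{-q-1}(L+\ell)^q.$$
Since every cell is reachable, the vectors $\rho=(0.3-L)^{-1}b$ and $\rho'=(156.3-L)^{-1}b$ satisfy $0<\rho'\le\rho$ componentwise.

Put $v^-=-12-J\rho$ and $v^+=120-J\rho'$. The voltage drift is $Lv-g(v-E)-Jb$. Its values at $v^+$ and $v^-$ are, respectively,
$$J(g-156.3)\rho'-g(120-E)\le0,\qquad J(g-0.3)\rho+g(12+E)\ge0.$$
By (MP), the distance from $v(t)$ to the box $[v^-,v^+]$ is at most $e^{-0.3t}$ times its initial value.

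For large $J$, every point of $B_J=[v^--1,v^++1]$ satisfies $-CJ\le v_i\le-cJ$. As $v\to-\infty$, all $a_j(v)$ tend to $\infty$, and $n_\infty(v),m_\infty(v)=O(e^{v/10})$. Hence on $B_J$ we have $a_j(v_i)\ge1$ and $n_\infty(v_i),m_\infty(v_i)\le\delta_J$, with $\delta_J$ exponentially small in $J$. Therefore the compact set
$$\mathcal K_J=\{z\in B_J\times[0,1]^{3N}:\ n_i,m_i\le2\delta_J\text{ for all }i\}$$
is forward invariant. Every solution enters it by time $t_0=\frac{10}3\log(1+|z(0)|)+C_J$.

**Contraction.** Let $z,z'$ be two solutions in $\mathcal K_J$. Then
$$\tfrac d{dt}(v-v')=(L-g(y))(v-v')-\big(F(v_i',y_i)-F(v_i',y_i')\big)_i .$$
For large $J$, the last term has norm at most $CJ\delta_J^2|y-y'|\le0.1|y-y'|$.

The logarithms of all six rate functions are $0.1$-Lipschitz. For $\alpha_n$ and $\alpha_m$ this follows from $(e^w-1)/w=\int_0^1e^{rw}dr$, and for the others it is immediate. Fix a time and a gate $(i,j)$. Exchanging the two solutions if necessary, assume $a:=a_j(v_i)\ge a_j(v_i')$. Both $|\alpha_j(v_i)-\alpha_j(v_i')|$ and $|\beta_j(v_i)-\beta_j(v_i')|$ are then at most $0.1a|v_i-v_i'|$. Hence
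$$\Big|\tfrac d{dt}(y_{ij}-y'_{ij})+a(y_{ij}-y'_{ij})\Big|=|G_j(v_i,y_{ij}')-G_j(v_i',y_{ij}')|\le0.1a|v_i-v_i'|.$$

Consider a coordinate at which $|z-z'|>0$ is attained. The derivative of its absolute value is at most $-0.2|z-z'|$ for a voltage, and at most $-0.9|z-z'|$ for a gate. So the flow contracts $\mathcal K_J$ at rate $1/5$ and has a unique equilibrium $z^*$ there.

For $t\ge t_0$ we get $|z(t)-z^*|\le C_Je^{-(t-t_0)/5}$. For $t\le t_0$ we have $|z(t)-z^*|\le C_J+e^{-0.3t}|z(0)|$. Since $e^{t_0/5}\le C_J(1+|z(0)|)$, the stated bound follows.

**Location.** At equilibrium, $F(v_i^*,y_i^*)=0.3(v_i^*-10.6)+O(J\delta_J^3)$. Hence $v^*=10.6-J\rho+o(1)$ as $J\to\infty$. Each $|v_i^*-v_k^*|$ tends to $0$ or to $\infty$, so it differs from $15$ for large $J$. ∎

Fix such a $J$ and put $x^*=(z^*,0)$, an interior point of $\mathsf X$. Given $x=(z,\zeta)\in\mathsf X$ and $T>1$, use in (4) the control $u=J(T-1)-\zeta$ on $[0,1]$ and $u=-J$ on $(1,T]$. Then $\zeta(T)=0$, and (MP) gives $|z(1)|\le C(1+|x|+T)$. By Lemma 4,
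$$|x(T)-x^*|\le C(1+|x|+T)e^{-T/5}.\tag{5}$$

## 4. The bracket condition

**Lemma 5.** *For $i$ in a finite set, let $r_i>0$, $v_i\in\mathbb R$ and $y_i\in(0,1)^3$. Suppose $|v_i-v_k|\notin\{0,15\}$ for $i\ne k$. Then no nontrivial real linear combination of the meromorphic functions*
$$s\mapsto G_j(v_i+r_is,y_{ij})$$
*is entire.*

*Proof.* Put $(\theta_n,\theta_m,\theta_h)=(10,25,30)$. In the variable $w=(\theta_j-v)/10$,
$$\alpha_n=\frac{0.1w}{e^w-1},\qquad\alpha_m=\frac w{e^w-1},\qquad\beta_h=\frac1{e^w+1}.$$
The other three rates are entire. So the function indexed by $(i,j)$ has simple poles exactly at
$$s=\frac{\theta_j-v_i+10\pi q\sqrt{-1}}{r_i}.$$
For $j\in\{n,m\}$, $q$ runs over the nonzero even integers and the residues are purely imaginary. For $j=h$, $q$ runs over the odd integers and the residues are real. If a real combination is entire, then its $\{n,m\}$-part and its $h$-part are therefore separately entire.

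Suppose one of these parts has a nonzero coefficient. Among its terms with nonzero coefficient, choose $(i,j)$ with $r_i$ maximal, and consider its lowest pole in the upper half-plane. Another such term $(k,j')$ has a pole there only if $r_k=r_i$ and
$$v_i-v_k=\theta_j-\theta_{j'}\in\{0,\pm15\}.$$
This forces $k=i$ and $j'=j$. The pole is not cancelled, a contradiction. ∎

We use the **analytic orbit theorem** [9, 10]. Given a family of real-analytic vector fields, the orbit of a point is the set reached by following finitely many of their integral curves, forwards or backwards. Each orbit is a connected immersed analytic submanifold. Its tangent space at each point is the value there of the Lie algebra generated by the family.

Put $\hat f=\partial_t+f_0$ on $\mathbb R^{1+d}$. Let $\mathcal O$ be the orbit of $(0,x^*)$ under $\{\hat f+u\sigma:u\in\mathbb R\}$. Declare $i\sim k$ if $v_i=v_k$ identically on $\mathcal O$.

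**Proposition 6.** *The partition $\sim$ is balanced. If its classes are singletons, then $\dim\mathcal O=d+1$.*

*Proof.* If $i\sim k$, then $y_i^*=y_k^*$ by Lemma 4. Along the integral curves that generate $\mathcal O$,
$$\tfrac d{dt}(y_{ij}-y_{kj})=-a_j(v_i)(y_{ij}-y_{kj}).$$
So $y_i=y_k$ on $\mathcal O$. For a class $\Lambda$, write $v_\Lambda,y_\Lambda$ for the common values, and define the constant fields
$$\partial_\Lambda=\sum_{i\in\Lambda}\partial_{v_i},\qquad \partial_{\Lambda,j}=\sum_{i\in\Lambda}\partial_{y_{ij}}.$$

Let $\mathcal O'$ be the open subset of $\mathcal O$ on which all gates lie in $(0,1)$ and $|v_\Lambda-v_{\Lambda'}|\notin\{0,15\}$ for distinct classes. It is nonempty. Indeed, near $(0,x^*)$ the gates lie in $(0,1)$ and the value $15$ is avoided, by Lemma 4. Each $v_\Lambda-v_{\Lambda'}$ is a nonzero analytic function on the connected manifold $\mathcal O$, so its zero set is nowhere dense.

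Call a vector field *tangent* if it is tangent to $\mathcal O'$ at every point of $\mathcal O'$. The fields $\hat f$ and $\sigma$ are tangent, and brackets of tangent fields are tangent.

If a constant field $R=r\cdot\partial_v+c\,\partial_\zeta$ is tangent, then $r$ is class-constant, as one sees by applying $R$ to $v_i-v_k$.

**Claim.** *If such an $R$ is tangent and $r\ge0$, then $\partial_{\Lambda,j}$, $\partial_\Lambda$ and $(L1_\Lambda)\cdot\partial_v$ are tangent for every class with $r_\Lambda>0$.*

The voltage components of $f_0$ are affine in $v$, and $f_0$ does not depend on $\zeta$. So for $q\ge2$, on $\mathcal O'$,
$$(\operatorname{ad}R)^q\hat f=\sum_{\Lambda:\,r_\Lambda>0}\ \sum_j r_\Lambda^q\,\partial_v^qG_j(v_\Lambda,y_{\Lambda j})\,\partial_{\Lambda,j}.$$
Fix a point of $\mathcal O'$. Suppose a real vector $(c_{\Lambda j})$ is orthogonal to these coefficient vectors for all $q\ge2$. Then $\sum c_{\Lambda j}G_j(v_\Lambda+r_\Lambda s,y_{\Lambda j})$ is affine in $s$, and Lemma 5 gives $c_{\Lambda j}=0$. So the displayed brackets span all $\partial_{\Lambda,j}$ with $r_\Lambda>0$, and these fields are tangent.

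Next, on $\mathcal O'$,
$$[\partial_{\Lambda,j},\hat f]=-\partial_{y_j}F(v_\Lambda,y_\Lambda)\,\partial_\Lambda-a_j(v_\Lambda)\,\partial_{\Lambda,j}.$$
The numbers $\partial_nF=144n^3(v+12)$ and $\partial_hF=120m^3(v-120)$ cannot both vanish there. Hence $\partial_\Lambda$ is tangent. Finally, on $\mathcal O'$,
$$[\partial_\Lambda,\hat f]=(L1_\Lambda)\cdot\partial_v-g(y_\Lambda)\,\partial_\Lambda+\sum_j\partial_vG_j(v_\Lambda,y_{\Lambda j})\,\partial_{\Lambda,j}.$$
This proves the claim.

Apply the claim first to $R=\sigma$, where $r=b$. Whenever its conclusion holds for a class $\Lambda$, we may apply it again with $r=(L+\ell)1_\Lambda\ge0$ and $c=0$. This $r$ is positive at every cell that receives an arrow from $\Lambda$. By reachability, the conclusion holds for every class.

In particular $b$ and all $L1_\Lambda$ are class-constant, so $\sim$ is balanced. If the classes are singletons, the tangent fields $\partial_{v_i},\partial_{y_{ij}},\sigma,\hat f$ span $\mathbb R^{1+d}$. ∎

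**Proof that (a) implies (b).** The Lie algebra generated by $\hat f$ and $\sigma$ is $\mathbb R\hat f\oplus\mathcal H(f_0)$. So the orbit through $(t,x)$ has dimension $1+\dim\mathcal H(f_0)(x)$.

By (a) and Proposition 6, $\mathcal H(f_0)$ has full rank at $x^*$, hence on a neighbourhood of $x^*$. By (5), every $x\in\mathsf X$ is steered into that neighbourhood by a piecewise constant control. The rank is constant on orbits, so it is full at $x$.

It remains to replace $f_0$ by $f$. Since $[\zeta\sigma,Z]=\zeta[\sigma,Z]-(Z\zeta)\sigma$, the $C^\infty$-module generated by $\mathcal H(f_0)$ is stable under bracketing with $f$ and $\sigma$. It therefore contains $\mathcal H(f)$. The same argument applies with $f$ and $f_0$ exchanged. Thus $\mathcal H(f)(x)=\mathcal H(f_0)(x)=\mathbb R^d$. ∎

## 5. Smooth densities for rough signals

Assume (a), and hence (b), in §§5–6. We use two standard results.

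Let $\bar f$ be smooth and compactly supported, with $\mathcal H(\bar f)(x)=\mathbb R^d$ on a compact set $K$. Fix $\epsilon>0$, and let $Z_t=x+\int_0^t\bar f(Z_r)dr+\epsilon\sigma W_t$. For every integer $q\geq1$, the Malliavin matrix $\mathcal M_\delta$ of $Z_\delta$ satisfies
$$\mathbb E(\det\mathcal M_\delta)^{-q}\le C_q\delta^{-C_q},\qquad x\in K,\ 0<\delta\le1\tag{6}$$
(Kusuoka–Stroock [11, Corollary 3.25]). Integration by parts [12, Proposition 2.1.4] then gives
$$\big|\mathbb E[e^{\sqrt{-1}\,\theta\cdot Z_\delta}H]\big|\le C_q|\theta|^{-q}\delta^{-C_q}\|H\|_{\mathbb D^{q,q'}}\tag{7}$$
for some $q'$ depending on $q$. Here $\mathbb D^{q,q'}$ is the Malliavin–Sobolev space.

**Proposition 7.** *For any law of $X_s$ and any $t>s$, the law of $X_t$ has a $C^\infty$ density.*

*Proof.* Let $\chi$ be smooth and supported in $\{|x|\le R\}$. Choose $\bar f=f$ on $\{|x|\le R+3\}$, and put $K=\mathsf X\cap\{|x|\le R+1\}$.

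The drift $f$ is bounded on $\{|x|\le R+2\}$, and the signals contribute $O(\sqrt\delta)$ to increments of $X$ over times at most $\delta$. So for small $\delta$, outside an event of probability at most $Ce^{-c/\delta}$, the following holds: $X$ moves by less than $1$ during any subinterval of $[t-\delta,t]$ that it spends in $\{|x|\le R+2\}$.

Outside that event, $\chi(X_t)\ne0$ implies $X_{t-\delta}\in K$. In turn, $X_{t-\delta}\in K$ implies $|X|<R+2$ throughout $[t-\delta,t]$.

Let $\bar X_t$ be given by (3), started from $X_{t-\delta}$ at time $t-\delta$, with $\bar f$ in place of $f$. As $|Q|\le1$ for small $\delta$, we obtain, uniformly in $\theta$,
$$\mathbb E\big[\chi(X_t)e^{\sqrt{-1}\,\theta\cdot X_t}\big]=\mathbb E\big[1_K(X_{t-\delta})\chi(\bar X_t)e^{\sqrt{-1}\,\theta\cdot\bar X_t}\big]+O(e^{-c/\delta}).$$

Condition on $X_{t-\delta}$, and remove the shift $\psi$ by the Cameron–Martin formula. We can then apply (7) with
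$$H=\chi\big(Z_\delta-Q(\delta)e_\zeta\big)\exp\Big(\epsilon^{-1}\!\int_0^\delta\dot\psi\,dW-\tfrac12\epsilon^{-2}\|\psi\|_{\mathbb H}^2\Big).$$
Each Malliavin–Sobolev norm of $H$ is bounded uniformly in $x\in K$ and $\delta\le1$, because $\psi$ is deterministic and bounded in $\mathbb H$. Therefore
$$\big|\mathbb E[\chi(X_t)e^{\sqrt{-1}\,\theta\cdot X_t}]\big|\le C_q|\theta|^{-q}\delta^{-C_q}+Ce^{-c/\delta}.$$
Take $\delta=(\log|\theta|)^{-2}$ for large $|\theta|$. The Fourier transform of $\chi\cdot\mathrm{Law}(X_t)$ then decays faster than every power. Since $\chi$ was arbitrary, the proposition follows. ∎

## 6. Uniform exponential mixing

In this section, constants are uniform over $\gamma,[S],[I]\le\Gamma$ and over starting times. Since $\epsilon\le\Gamma\sqrt\tau$, positive constant factors can be absorbed into $e^{-C/\epsilon^2}$. Also, for each $r>0$, the probability $\mathbb P(\|\epsilon W\|_\infty<r)$ on a fixed time interval is bounded below uniformly in $\epsilon$.

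For $\psi,\psi'\in\mathbb H$ and a Borel set of paths $\mathcal A$, the Cameron–Martin formula and Cauchy–Schwarz give
$$\mathbb P(\epsilon W+\psi\in\mathcal A)\ge e^{-\|\psi-\psi'\|_{\mathbb H}^2/\epsilon^2}\,\mathbb P(\epsilon W+\psi'\in\mathcal A)^2.\tag{8}$$

**Lemma 8.** *There are an open neighbourhood $U$ of $x^*$ and a probability measure $\nu$, both independent of $\epsilon$, such that*
$$\mathbb P(\Phi_1(x,\epsilon W)\in\cdot)\ge e^{-C/\epsilon^2}\nu,\qquad x\in U.$$

*Proof.* Choose $\bar f=f$ on an open ball so large that $\Phi_\cdot(x^*,W)$ stays in it on $[0,1]$ with positive probability. On that event, the Malliavin matrix is the Gram matrix of $D_w\Phi_1(x^*,W)$ restricted to $\mathbb H$. By (6), $D_w\Phi_1(x^*,w_0)$ is onto for some path $w_0$.

By continuity and density we may take $w_0$ smooth. We may also choose smooth paths $\phi_1,\dots,\phi_d$, orthonormal in $\mathbb H$, that this derivative maps to a basis of $\mathbb R^d$.

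Put $w^\perp=w-\sum_l\phi_l\int_0^1\dot\phi_l\,dw$. By integration by parts, this is a continuous linear map on $C_0[0,1]$. We have $W=W^\perp+\sum_l\Xi_l\phi_l$, where $\Xi$ is a standard Gaussian vector independent of $W^\perp$.

Apply the inverse function theorem with parameters to
$$\mathbb R^d\ni c\mapsto\Phi_1\Big(x,w'+\sum_lc_l\phi_l\Big).$$
It gives a neighbourhood $U$ of $x^*$, a ball $\mathcal N$ centred at $w_0^\perp$, and a ball $B\subset\mathbb R^d$ with the following property. For $(x,w')\in U\times\mathcal N$, the map sends an open subset of a fixed bounded set diffeomorphically onto $B$, with uniformly bounded Jacobian.

On that bounded set, the density of $\epsilon\Xi$ is at least $e^{-C/\epsilon^2}$. By (8),
$$\mathbb P(\epsilon W^\perp\in\mathcal N)\ge e^{-\|w_0\|_{\mathbb H}^2/\epsilon^2}\,\mathbb P(w_0^\perp+\epsilon W^\perp\in\mathcal N)^2\ge e^{-C/\epsilon^2}.$$
Condition on $W^\perp$ and change variables. This proves the lemma, with $\nu$ the uniform law on $B$. ∎

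**Lemma 9.** *For every compact $K\subset\mathsf X$ and every sufficiently large $T$, there is $C$ such that*
$$d_{TV}\big(P_{s,s+T}(x,\cdot),P_{s,s+T}(x',\cdot)\big)\le1-e^{-C/\epsilon^2},\qquad x,x'\in K,\ s\in\mathbb R.$$

*Proof.* A solution of (4) equals $\Phi_\cdot(x,\psi_x)$ with $\dot\psi_x(t)=u(t)+\tau\zeta(t)$. So by (5), for large $T$, each $x\in K$ has a control $\psi_x\in\mathbb H$ with $\Phi_{T-1}(x,\psi_x)\in U$.

By continuity and compactness, there are $r>0$ and finitely many controls with the following property. For each $x\in K$, one of them, say $\psi'$, satisfies $\Phi_{T-1}(x,\psi'+w)\in U$ whenever $\|w\|_\infty<r$. By (8),
$$\inf_{x\in K}\mathbb P(\Phi_{T-1}(x,\epsilon W)\in U)\ge e^{-C/\epsilon^2}.$$
Lemma 8 and the Markov property now give $\mathbb P(\Phi_T(x,\epsilon W)\in\cdot)\ge e^{-C/\epsilon^2}\nu$ for $x\in K$.

We restore the signals using (3) and (8). For every Borel set $A\subset\mathbb R^d$,
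$$P_{s,s+T}(x,A)\ge e^{-C/\epsilon^2}\,\nu\big(A+Q(T)e_\zeta\big)^2,\qquad x\in K.$$
Hence $P_{s,s+T}(x,A)+P_{s,s+T}(x',A^c)\ge\frac12e^{-C/\epsilon^2}$ for every $A$, which proves the lemma. ∎

**Proof of (d).** We use the weighted metric of Hairer and Mattingly [13]. Let $K=\{x\in\mathsf X:|x|^p\le12C_1\}$. Fix $T$ so large that Lemma 9 applies and $C_1e^{-c_1T}\le1/4$. Let $\eta=e^{-C/\epsilon^2}\le1$ be the overlap given by Lemma 9, and put
$$\beta=\frac\eta{4C_1},\qquad D(x,x')=1_{x\ne x'}\big(1+\beta|x|^p+\beta|x'|^p\big).$$

Take $x\ne x'$, write $\Sigma=\beta(|x|^p+|x'|^p)$, and let $(X,X')$ be a maximal coupling of $P_{s,s+T}(x,\cdot)$ and $P_{s,s+T}(x',\cdot)$. By Lemma 3,
$$\mathbb ED(X,X')\le\mathbb P(X\ne X')+\eta/2+\Sigma/4.$$
If $\Sigma\le3\eta$, then $x,x'\in K$, and the right side is at most $1-\eta/2+\Sigma/4$. If $\Sigma>3\eta$, it is at most $1-\eta/4+\Sigma/2$. In both cases it is at most $(1-\eta/4)D(x,x')$. So each $P_{s,s+T}$ contracts the $D$-Lipschitz seminorm by the factor $1-\eta/4$.

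Let $|\varphi|\le1+|x|^p$ and $l=\lfloor(t-s)/T\rfloor$. By Lemma 3, $P_{s+lT,t}\varphi$ has $D$-Lipschitz seminorm at most $C/\eta$. Combining $l$ contractions with the direct bound from Lemma 3 gives
$$\|P_{s,t}(x,\cdot)-P_{s,t}(x',\cdot)\|_p\le C(1+|x|^p+|x'|^p)\min\{1,\eta^{-1}e^{-\eta l/4}\}.$$
Now $\min\{1,a\}\le a^\eta$ and $\eta^{-\eta}\le e^{1/e}$. With $\lambda=\eta^2/(4T)\ge e^{-C/\gamma^2}$, we obtain
$$\|P_{s,t}(x,\cdot)-P_{s,t}(x',\cdot)\|_p\le C(1+|x|^p+|x'|^p)e^{-\lambda(t-s)}.$$

For $s'<s$, integrate in $x'$ against $P_{s',s}(0,\cdot)$ and use Lemma 3:
$$\|P_{s,t}(x,\cdot)-P_{s',t}(0,\cdot)\|_p\le C(1+|x|^p)e^{-\lambda(t-s)}.$$
So $P_{s',t}(0,\cdot)$ is Cauchy as $s'\to-\infty$, and its limit $\mu_t$ satisfies (2). ∎

**The remaining assertions of Theorem 1.** The Chapman–Kolmogorov equations give $\mu_sP_{s,t}=\mu_t$. The family is tight by Lemma 3, and the densities are smooth by Proposition 7.

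If $(\nu_t)$ is another tight family with $\nu_sP_{s,t}=\nu_t$, then for every compact $K$,
$$d_{TV}(\nu_t,\mu_t)\le\nu_s(K^c)+\sup_{x\in K}d_{TV}(P_{s,t}(x,\cdot),\mu_t).$$
Letting $s\to-\infty$ and then enlarging $K$ gives $\nu_t=\mu_t$.

For $T_0$-periodic signals, this uniqueness gives $\mu_{t+T_0}=\mu_t$. By (2), $P_{0,T_0}^{\,l}(x,\cdot)\to\mu_0$ for every $x$, so $\mu_0$ is the only invariant probability of $P_{0,T_0}$. ∎

## 7. Proof of Theorem 2

We construct a periodic signal for which the deterministic cell has two disjoint trapping regions.

For bounded measurable $M:[0,3]\to\mathbb R$, let $\Pi_M$ be the time-$3$ map on $\mathbb R\times[0,1]^3$ of
$$\dot{\tilde v}=-F(\tilde v+M(t),y),\qquad\dot y_j=G_j(\tilde v+M(t),y_j).\tag{9}$$
The process $(V-\xi,Y)$ solves (9) with $M=\xi$. For initial points in a compact set and uniformly bounded $M,M'$, solutions are uniformly bounded. Gronwall's inequality then gives
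$$|\Pi_M-\Pi_{M'}|\le C\|M-M'\|_{L^1}.\tag{10}$$
If $M$ is a step function, the voltage $v=\tilde v+M$ jumps with $M$ and follows the unforced equations between jumps.

**Step 1: the unforced cell at large amplitude.** Start from $v(0)=Aa$ with $a\ne0$ and $h(0)=h_0$, and let $A\to\infty$. From $\dot v=-g(v-E)$,
$$\Big|v(t)-Aa\exp\Big(-\int_0^tg\Big)\Big|\le120.$$
Since $g$ is bounded, $v\to\operatorname{sign}(a)\infty$ uniformly on $[0,1]$. The formulas for the rates give the following limits, uniformly for $t$ in compact subsets of $(0,1]$:

* if $a<0$, then $(n,m,h)(t)\to(0,0,1)$;
* if $a>0$, then $(n,m,h)(t)\to(1,1,h_0e^{-t})$.

Put $\varrho=e^{-0.3}$ and $q(h)=\exp(-36.3-120(1-e^{-1})h)$. It follows that
$$\big(v(1)/A,\ h(1)\big)\longrightarrow\begin{cases}(\varrho a,\ 1),&a<0,\\ (q(h_0)a,\ h_0/e),&a>0.\end{cases}\tag{11}$$
The convergence is uniform in the initial gates and for $a$ in compact subsets of $\mathbb R\setminus\{0\}$.

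**Step 2: two traps.** Put $q_0=q(1)$ and $q_1=q(1/e)$, so that $0<q_0<q_1<1/4$. Define
$$\bar q=\frac{q_0+q_1}2,\qquad\delta=\frac{\varrho(q_1-q_0)}2,\qquad c_0=\frac{\varrho(1-\bar q)}{1-\varrho}.$$
Let $M$ equal $0$ on $[0,1)$, $A$ on $[1,2)$, and $-c_0A$ on $[2,3]$. Start from $\tilde v(0)=Aa$ with $\delta/2\le|a|\le2\delta$.

For large $A$, the voltage is positive after the jump at time $1$. Two applications of (11) give
$$\frac{v(2-)}A\to\omega:=\begin{cases}q(h_0/e)\,(1+q(h_0)a),&a>0,\\ q_0\,(1+\varrho a),&a<0.\end{cases}$$
Here $0<\omega<1$, so the voltage is negative after the jump at time $2$. A third application gives $h(3)\to1$ and
$$\frac{\tilde v(3)}A\to\varrho(\omega-1-c_0)+c_0=\varrho(\omega-\bar q).$$

When $h_0=1$, this limit is $\delta+\varrho q_0q_1a$ for $a>0$, and $-\delta+\varrho^2q_0a$ for $a<0$. It has the sign of $a$ and modulus in $[\delta,3\delta/2]$. By continuity there is $h_1\in(0,1)$ such that, for all $h_0\in[h_1,1]$, it has the sign of $a$ and modulus in $[3\delta/4,7\delta/4]$.

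Fix $A$ large. Then $\Pi_M$ maps each of the two disjoint compact sets
$$U_\pm=\{(\tilde v,y)\in\mathbb R\times[0,1]^3:\ \pm\tilde v\in[A\delta/2,2A\delta],\ h\ge h_1\}$$
into its own interior relative to $\mathbb R\times[0,1]^3$.

The Fejér means of the $3$-periodic extension of $M$ are uniformly bounded and converge to $M$ in $L^1$. By (10), there are a $3$-periodic trigonometric polynomial $M_*$ and $r>0$ such that
$$\Pi_{M'}(U_\pm)\subset U_\pm\quad\text{whenever }\|M'-M_*\|_\infty\le r.\tag{12}$$

**Step 3: adding noise.** Let $S=M_*+\dot M_*/\tau$. Choose $x_\pm$ with $\zeta=M_*(0)$ and $(v-\zeta,y)\in U_\pm$. Then $\xi-M_*=\gamma O$, where $dO=-\tau O\,dt+\sqrt\tau\,dW$ and $O_0=0$. Gaussian tail bounds give, uniformly in $l\ge0$,
$$\mathbb P\Big(\sup_{[3l,3l+3]}|\xi-M_*|>r\Big)\le Ce^{-c/\gamma^2}.$$

By (12), the process started at $x_\pm$ satisfies $(V_{3l}-\xi_{3l},Y_{3l})\in U_\pm$ with probability at least $1-Cle^{-c/\gamma^2}$. The two laws at time $3l$ are therefore at distance at least $1-2Cle^{-c/\gamma^2}$. This distance is nonincreasing in time, so taking $l=\lceil t/3\rceil$ proves the theorem. ∎
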